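\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algpseudocode}

\def\R{\mathbb R}
\def\Diff{\operatorname{Diff}}
\def\dist{\operatorname{dist}}
\def\Len{\mathcal L}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title[Exact elastic distances in near-quadratic time]
{Computing elastic distances between curves exactly in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elastic metrics, such as the square root velocity metric, give explicit distances between parameterized curves. The distance between the underlying shapes is an infimum over all reparameterizations, which need not be attained and is usually only approximated. We show that for two open polygons with $m$ and $n$ edges, in any dimension and for every elastic metric, this distance and an optimal matching can be computed exactly with $O(mn\log(m+n))$ arithmetic operations and square roots. We also show that, under the strong exponential time hypothesis, the square root velocity distance between plane polygons cannot be computed in time $O(n^{2-\delta})$ for any $\delta>0$. For closed polygons we minimize the distance between the transforms over all diffeomorphisms of the circle, again exactly, with $O(mn(m+n)\log^2(m+n))$ operations. The algorithms treat a matching as a longest path on a piecewise flat Lorentzian surface and move a wave front across each face in amortized logarithmic time.
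\end{abstract}

\maketitle

\section{Introduction}

Outlines of objects, trajectories and time series are often compared as curves whose parameterization carries no information. Classification, clustering and averaging of such data rest on a distance between two curves, and this distance has to be evaluated many times. The standard choice in shape analysis and in functional data analysis \cite{SK} comes from the elastic metrics
\begin{equation}\label{eq:metric}
G^{a,b}_c(h,h)=\int a^2\,|(D_sh)^\perp|^2+b^2\langle D_sh,v\rangle^2\,ds
\end{equation}
of \cite{Mio,Younes}. Here $h$ is a vector field along the curve $c$, $D_s$ is the arc-length derivative, $v$ is the unit tangent and $\perp$ denotes the normal component. The choice $a=1$, $b=\frac12$ gives the square root velocity (SRV) metric \cite{SKJJ}.

The distance between two shapes is obtained in two stages. First one needs the distance $\dist(c_0,c_1)$ between parameterized curves. For open curves Bauer, Bruveris, Marsland and Michor \cite{BBMM} made it explicit, by means of a transform that maps $c$ to a curve on a cone. Then one has to minimize over reparameterizations,
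\begin{equation}\label{eq:quotient}
\dist([c_0],[c_1])=\inf_{\varphi\in\Diff}\dist(c_0,c_1\circ\varphi)\,.
\end{equation}
This problem is not convex. Moreover the infimum need not be attained, because an optimal deformation may grow a whole arc out of one point. In \cite{BBMM} this effect made a gradient descent return different results when the two curves were interchanged. That paper closes by asking either for metrics without this defect or for numerical methods that can cope with it. Metrics of the first kind are now known for curves \cite{BMM,Bru15} and for surfaces \cite{BMW}, but they are of higher order and have no explicit distance. Here we take up the second request, and determine the cost of solving \eqref{eq:quotient} globally and exactly.

\subsection{Elastic matching and related work}

The transform of \cite{BBMM} was extended to all $a,b>0$ in \cite{NK} and to all dimensions in \cite{BCKKNP}. The variational problem behind \eqref{eq:quotient} was analysed in \cite{TY} and, for the SRV metric, in \cite{Bru16}.

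In practice \eqref{eq:quotient} is mostly treated by dynamic programming over a grid, with the slope of $\varphi$ confined to a finite set \cite{Mio,SK}. This takes at least quadratic time in the number of samples and yields an upper bound for the distance. There are faster heuristics \cite{BDH} and convergent schemes for the associated Hamilton--Jacobi equation \cite{WG}. For convex plane curves the problem is related to unbalanced optimal transport \cite{CI}.

The closest predecessor of this paper is the work of Lahiri, Robinson and Klassen \cite{LRK}, which followed Robinson's treatment of real-valued functions \cite{Rob}. They proved that two polygons have a piecewise linear optimal matching, found the refraction law for its slopes, and gave an exact algorithm. It was adapted to all elastic metrics in \cite{BCKKNP}. Their algorithm starts a new search for admissible segments from each vertex of an $m\times n$ grid. It is expensive enough that neural networks have been trained to replace it \cite{HSCKB}. We know of no earlier exact algorithm with a near-quadratic bound, and of no earlier lower bound.

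For comparison, the Fr\'echet distance between polygons can be computed with $O(mn\log(mn))$ operations \cite{AG}. Continuous dynamic time warping is, like \eqref{eq:quotient}, defined by an integral. For it an exact $O(n^5)$ algorithm for real-valued functions was given in \cite{BNW}.

\subsection{Shortest paths and wave fronts}

We borrow several ideas from computational geometry. Unfolding a polyhedral surface and describing the distance function by images of sources is the method of \cite{MMP}. Storing a wave front in a balanced tree together with the unfolding maps goes back, for convex polytopes, to \cite{SS}. Removing a wave when its two neighbours meet is familiar from the sweep of \cite{For}. For closed curves we use the bisection scheme of \cite{Maes}, and the lower bound follows the pattern of the reductions for strings in \cite{ABV,BK}.

What makes a near-quadratic bound possible here is that the relevant surface is Lorentzian and that all its edges are null. The unfolding maps then preserve the order of each of the two null coordinates. Hence the next change in a wave front can be found without visiting its waves one by one.

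\subsection{Overview of the paper}

Section~\ref{sec:background} recalls how \eqref{eq:quotient} becomes a longest path problem in a weighted grid. Sections~\ref{sec:walls} and~\ref{sec:cell} describe the exact solution of this problem inside one cell. No general position is assumed, and cells of weight zero, which are responsible for the growth of arcs from points, are treated exactly. The remaining sections contain the three main results.
\begin{itemize}
\item For open polygons with $m$ and $n$ edges, the distance \eqref{eq:quotient} and an optimal matching can be computed with $O(mn\log(m+n))$ operations (Theorem~\ref{thm:open}). Up to the logarithm, this is the cost of filling in one table of an approximate dynamic program.
\item For closed polygons, the distance between the transforms can be minimized over $\Diff(S^1)$ with $O(mn(m+n)\log^2(m+n))$ operations (Theorem~\ref{thm:closed}).
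\item The exponent in the first bound cannot be lowered, even for the SRV metric in the plane, unless the strong exponential time hypothesis fails (Theorem~\ref{thm:lower}).
\end{itemize}

\section{Notation and background material}\label{sec:background}

\subsection{The elastic distance}

Fix $a,b>0$ and put $\lambda=a/2b$. If we write $c'=r^2v$ with $|v|=1$, the integrand of \eqref{eq:metric} becomes $4b^2(\delta r^2+\lambda^2r^2|\delta v|^2)\,d\theta$. So $G^{a,b}$ is the $L^2$-metric on maps into the cone over a sphere of radius $\lambda$. Adding the apex and integrating the squared distance of the cone gives
\begin{equation}\label{eq:dist}
\dist(c_0,c_1)^2=4b^2\int_0^{2\pi}|c_0'|+|c_1'|-2\sqrt{|c_0'||c_1'|}\,
\cos\min\{\pi,\lambda\angle(c_0',c_1')\}\,d\theta\,.
\end{equation}
Following \cite{BCKKNP,Bru16,LRK}, we take \eqref{eq:dist} as the distance between absolutely continuous curves $[0,2\pi]\to\R^d$ modulo translations. Minimal geodesics are obtained by following, for each $\theta$, a geodesic of the cone. The shape distance is \eqref{eq:quotient}, with $\Diff$ the group of increasing diffeomorphisms of $[0,2\pi]$. A \emph{polygon} is a continuous curve that is affine and nonconstant on each of finitely many consecutive intervals.

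\subsection{Longest paths in a weighted grid}

For points of $\R^2$ we write $P\le Q$ if the inequality holds in both coordinates, and $P\ll Q$ if it is strict in both. We put $\tau(X,Y)=\sqrt{XY}$ for $X,Y\ge0$.

Let $0=x_0<\dots<x_m=\ell_0$ and $0=y_0<\dots<y_n=\ell_1$. The cell $[x_{i-1},x_i]\times[y_{j-1},y_j]$ carries a weight $w=w_{ij}\ge0$. A \emph{path} is a Lipschitz map $\gamma=(x,y)$ into the grid with $x$ and $y$ nondecreasing. Its \emph{length} is
\[
\Len(\gamma)=\int w(\gamma)\sqrt{x'y'}\,d\theta\,.
\]
The values of $w$ on the grid lines do not matter. This is the proper time of $\gamma$ in the Lorentzian metric $w^2\,dx\,dy$. Let $u(P)$ be the supremum of the lengths of paths from $0$ to $P$. The function $u$ is nondecreasing in both variables.

A \emph{staircase} is a sequence of cells, each lying directly to the right of or above the previous one. Every path follows a staircase, and by the Cauchy--Schwarz inequality its length does not decrease if we straighten it in each cell. By compactness the supremum is therefore attained, by a path with one segment per cell.

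Let $R$ be an axis-parallel rectangle contained in a cell of weight $w$, and let $\partial^-R$ be the union of its left and bottom sides. A path to $P\in R$ meets $\partial^-R$ and afterwards stays in $R$. Hence
\begin{equation}\label{eq:dp}
u(P)=\max\{u(Q)+w\,\tau(P-Q):Q\in\partial^-R,\ Q\le P\}\,.
\end{equation}

Now let $c_0,c_1$ be polygons with edge vectors $e_1,\dots,e_m$ and $e'_1,\dots,e'_n$. Their grid is defined by
\begin{equation}\label{eq:weights}
x_i-x_{i-1}=|e_i|\,,\quad y_j-y_{j-1}=|e_j'|\,,\quad
w_{ij}=\cos\min\{\tfrac\pi2,\lambda\angle(e_i,e'_j)\}\,.
\end{equation}
The next lemma is known \cite{BCKKNP,LRK}; we include the short proof.

\begin{lem}\label{lem:reduction}
We have $\dist([c_0],[c_1])^2=4b^2\big(\ell_0+\ell_1-2u(\ell_0,\ell_1)\big)$. Let $\gamma=(x,y)$ be a polygonal longest path to $(\ell_0,\ell_1)$ that is piecewise horizontal or vertical in the cells of weight zero. If $\bar c_0,\bar c_1$ are the arc-length parameterizations, then $\dist([c_0],[c_1])=\dist(\bar c_0\circ x,\bar c_1\circ y)$.
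\end{lem}

\begin{proof}
Put $\tilde w_{ij}=\cos\min\{\pi,\lambda\angle(e_i,e_j')\}$, so that $w=\max\{\tilde w,0\}$. For every path from $0$ to $(\ell_0,\ell_1)$,
\[
\dist(\bar c_0\circ x,\bar c_1\circ y)^2=4b^2\Big(\ell_0+\ell_1-2\int\tilde w(\gamma)\sqrt{x'y'}\,d\theta\Big).
\]
The integral is at most $u(\ell_0,\ell_1)$, with equality for the path in the statement. That path can be approximated, with derivatives converging boundedly almost everywhere, by strictly increasing polygonal paths, and these by paths that come from diffeomorphisms. For almost every $\theta$ either $x'y'=0$ or $\gamma(\theta)$ is interior to a cell. So the integrals converge.
\end{proof}

We call such a $\gamma$ an \emph{optimal matching}. It determines a minimal geodesic between the shapes, which consists of polygons with $O(m+n)$ edges. Its horizontal and vertical pieces are the arcs that shrink to a point or grow from one.

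\subsection{The model of computation}

An \emph{operation} is an arithmetic operation, a comparison or a square root of real numbers, or a step of bookkeeping. This is the usual real RAM model of computational geometry. The dimension $d$ is fixed. For the SRV metric each weight in \eqref{eq:weights} is the positive part of a scalar product of unit vectors and costs $O(1)$ operations. For general $\lambda$ it costs in addition one evaluation of $\arccos$ and of $\cos$, and these are counted as operations too.

\section{Sources and walls in the Minkowski plane}\label{sec:walls}

In this section we work in a plane with coordinates $X,Y$ and length element $\sqrt{dX\,dY}$. For a vector $U=(X,Y)\ge0$, $U\ne0$, put $t(U)=\sqrt{X/Y}\in[0,\infty]$. Thus $t=0$ is the vertical and $t=\infty$ the horizontal direction. For two such vectors,
\begin{equation}\label{eq:triangle}
\tau(U+V)\ge\tau(U)+\tau(V)\,,\quad\text{with equality if and only if }t(U)=t(V)\,.
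\end{equation}
If $t(U)\ne t(V)$, then $t(U+V)$ lies strictly between these two numbers.

A \emph{source} $s$ consists of a point $S=(X_s,Y_s)$ and a number $z_s$. For $P\ge S$ we put
\[
f_s(P)=z_s+\tau(P-S)\,,\qquad t_s(P)=t(P-S)\quad(P\neq S)\,.
\]
The half-lines that start at $S$ are the \emph{rays} of $s$. By \eqref{eq:triangle},
\begin{equation}\label{eq:super}
f_s(P')\ge f_s(P)+\tau(P'-P)\qquad\text{for }S\le P\le P',
\end{equation}
with equality along rays. For $P\gg S$ we have $\partial_Xf_s=1/(2t_s)$ and $\partial_Yf_s=t_s/2$.

The \emph{wall} of an ordered pair of distinct sources is
\[
W(s,s')=\{P:\ P\gg S,\ P\gg S',\ f_s(P)=f_{s'}(P),\ t_s(P)\ge t_{s'}(P)\}\,.
\]
We will use $f_s$ above the wall and $f_{s'}$ below it. The last condition says that the rays of both sources run into the wall or along it.

A \emph{motion} is a map $(X,Y)\mapsto(\rho X+\xi,\rho^{-1}Y+\eta)$ with $\rho>0$. It acts on a source by moving $S$ and keeping $z_s$. Motions preserve $\tau$ and the order of each coordinate, and they map walls to walls.

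\begin{lem}\label{lem:wall}
The wall $W=W(s,s')$ meets each vertical and each horizontal line at most once. Let $P\ge S,S'$ be a point different from $S$ and $S'$ with $f_s(P)=f_{s'}(P)$. Assume that $\mu=t_s(P)$ and $\mu'=t_{s'}(P)$ satisfy
\[
\mu\ge\mu',\qquad\mu>0,\qquad\mu'<\infty\,.
\]
Then the part of $W$ to the right of $P$ is the graph of an increasing homeomorphism $(X(P),\infty)\to(Y(P),\infty)$. If $\mu=\mu'$, this part continues the common ray of $s$ and $s'$ through $P$. If $\mu>\mu'$, it lies in the open wedge $\{P+U:\mu'<t(U)<\mu\}$, and $\mu>t_s>t_{s'}>\mu'$ holds on it.
\end{lem}

\begin{proof}
If $S=S'$, then $W$ is empty and there is no such $P$. Let $S\ne S'$ and put $g=f_s-f_{s'}$. On a vertical line the condition $t_s\ge t_{s'}$ is a nontrivial affine inequality in $Y$. It defines an interval, on which $g$ is strictly increasing because $\partial_Yg=(t_s-t_{s'})/2$. So $W$ meets the line at most once. Horizontal lines are treated in the same way.

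If $\mu=\mu'$, the continued ray lies in $W$ by the equality case of \eqref{eq:super}, and we are done. Let $\mu>\mu'$. At a point $P+U$ of the open wedge we have $\mu>t_s>t(U)>t_{s'}>\mu'$. Hence $\partial_Yg>0$ and $\partial_Xg<0$ in the wedge. By \eqref{eq:triangle}, $g(P+U)<0$ if $t(U)=\mu$, and $g(P+U)>0$ if $t(U)=\mu'$.

If $\mu'>0$, it follows that $g$ has a zero in the wedge on every vertical line to the right of $P$. If $\mu'=0$, then $X_{s'}=X(P)>X_s$, so $g\to+\infty$ as $Y\to\infty$ and the same conclusion holds. By symmetry $g$ has a zero in the wedge on every horizontal line above $P$. By the implicit function theorem these zeros form an increasing curve.
\end{proof}

The lemma applies to every point $P$ of $W$. So a nonempty wall is a strictly increasing curve, unbounded in both coordinates, and it is of one of two kinds. Either it is \emph{straight}: it lies on a common ray and $t_s=t_{s'}$ on it. Or it is \emph{curved}: $t_s>t_{s'}$ on it, $t_s$ strictly decreases along it and $t_{s'}$ strictly increases. In both cases:
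\begin{equation}\label{eq:wedge}
\begin{minipage}{0.85\textwidth}
beyond any of its points $P$, the wall lies on or above the ray of $s$ through $P$, and on or below the ray of $s'$ through $P$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem:event}
The walls $W(s,s')$ and $W(s',s'')$ have at most one common point, unless both are straight and lie on the same ray. Outside this case the common point, if there is one, can be found with $O(1)$ operations. So can the intersection of a wall with a vertical or horizontal line.
\end{lem}

\begin{proof}
The function $t_{s'}$ is nondecreasing along the first wall and nonincreasing along the second, strictly so along a curved wall. This proves the first claim.

The graph of $f_s$ lies on the cone $(X-X_s)(Y-Y_s)-(z-z_s)^2=0$ with apex $(S,z_s)$, and the equations of two such cones differ by an affine equation. Intersecting a wall with a line thus amounts to solving a quadratic equation and testing the solutions.

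If the three apexes are not collinear, we obtain two independent affine equations, which define a line. A line on a cone passes through its apex, so this line does not lie on all three cones. Again there are at most two candidates, given by a quadratic equation.

Suppose that the apexes are collinear and that $E$ is a common point of the walls. We claim that $t_s(E)=t_{s'}(E)=t_{s''}(E)$, which is the excluded case. This is clear if $s=s''$. Otherwise the quadratic form $XY-z^2$, evaluated on the vector from a variable point of the line of apexes to $(E,f_s(E))$, has three zeros and so vanishes identically. In a Lorentzian space orthogonal null vectors are parallel. Hence $(E,f_s(E))$ lies on the line of apexes, and the claim follows.
\end{proof}

\section{Crossing a single cell}\label{sec:cell}

\subsection{Records}

We describe $u$ on each edge of the grid by a list of sources. The \emph{initial vertex} of an edge is its lower or left end. The edge is put in \emph{standard position} in the Minkowski plane by translating this vertex to $0$. Lists are ordered from top to bottom on vertical edges and from left to right on horizontal ones.

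A \emph{record} of an edge $e$ consists of the value $z_e$ of $u$ at the initial vertex and a possibly empty list of sources with the following properties.
\begin{itemize}
\item[(R1)] Each source has $S\le0$, and $S$ is not on the line containing $e$. In particular $f_s$ is strictly increasing on $e$.
\item[(R2)] We have $u=z_e$ on a segment that starts at the initial vertex. This \emph{flat part} may be a single point or all of $e$. The rest of $e$ is divided into intervals of positive length, one for each source in the order of the list, and $u=f_s$ on the interval of $s$.
\item[(R3)] Consecutive sources $s,s'$ are distinct, and the point between their intervals lies on $W(s,s')$.
\end{itemize}
The dividing points are not stored, since Lemma~\ref{lem:event} recovers them when needed. On the left and bottom sides of the grid $u=0$, and the lists are empty. Our task is to turn records of the left and bottom sides of a cell into records of its top and right sides.

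\subsection{Cells of weight zero}\label{sec:zero}

If $w_{ij}=0$, then \eqref{eq:dp} and the monotonicity of $u$ give
\begin{equation}\label{eq:zero}
\begin{aligned}
u(x_i,y)&=\max\{u(x_{i-1},y),\,u(x_i,y_{j-1})\}\,,\\
u(x,y_j)&=\max\{u(x,y_{j-1}),\,u(x_{i-1},y_j)\}\,.
\end{aligned}
\end{equation}
The right side therefore inherits the list of the left side, with the new constant $z_e=u(x_i,y_{j-1})$. Starting from the initial vertex, we delete the sources on whose whole interval $f_s\le z_e$. The top side is treated in the same way.

\subsection{Cells of positive weight}\label{sec:fronts}

For the rest of this section let $w=w_{ij}>0$. In the coordinates $X=w(x-x_{i-1})$, $Y=w(y-y_{j-1})$ the cell is a rectangle $R=[0,A]\times[0,B]$ with length element $\sqrt{dX\,dY}$. Each side of $R$ is related to its standard position by a motion. For the left side this is $(X,Y)\mapsto(X/w,wY)$, and for the bottom side $(X,Y)\mapsto(wX,Y/w)$. We apply these motions to the two given records.

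For $0\le\xi\le A$ let $\Gamma_\xi$ be the broken line from $(0,B)$ through $(\xi,B)$ and $(\xi,0)$ to $(A,0)$. Thus $\Gamma_0=\partial^-R$, and $\Gamma_A$ consists of the top and right sides. No two points of $\Gamma_\xi$ are related by $\ll$, so the closure of a wall meets it at most once.

Let $s_1,\dots,s_N$ be sources with $S_k\le0$ and $s_k\ne s_{k+1}$, and put $W_k=W(s_k,s_{k+1})$. We call this list a \emph{front on $\Gamma_\xi$} if the following conditions hold.
\begin{itemize}
\item[(F1)] The closure of $W_k$ meets $\Gamma_\xi$ in a point $P_k$ that is not an end of $\Gamma_\xi$.
\item[(F2)] With $P_0=(0,B)$ and $P_N=(A,0)$, the points $P_0,\dots,P_N$ lie on $\Gamma_\xi$ in this order, coincidences being allowed. Between $P_{k-1}$ and $P_k$ we have $u=f_{s_k}$.
\item[(F3)] $W_{k-1}$ and $W_k$ have at most one common point.
\item[(F4)] If $P_{k-1}=P_k$, then either $\xi>0$ and $P_k\in\{\xi\}\times(0,B]$, or $\xi=0$, $P_k=S_k=0$ and $W_{k-1},W_k$ are rays of $s_k$, the first above the second.
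\end{itemize}
The common point of $W_{k-1}$ and $W_k$, if it exists, is the \emph{event} $E_k$. It depends only on $s_{k-1},s_k,s_{k+1}$. Events of the lists in records are defined in the same way.

To start, let $s_L$ be the last source of the left list and $s_B$ the first source of the bottom list. Put $\mu_L=0$ if the flat part of the left side has positive length, and $\mu_L=t_{s_L}(0)\in(0,\infty]$ otherwise. Put $\mu_B=\infty$ if the flat part of the bottom side has positive length, and $\mu_B=t_{s_B}(0)\in[0,\infty)$ otherwise.

\begin{lem}\label{lem:start}
Append the bottom list to the left list. If $\mu_L<\mu_B$, insert the source $s_*=(0,u(0))$ between them. If $\mu_L\ge\mu_B$ and $s_L=s_B$, keep only one copy of this source. The result is a front on $\Gamma_0$.
\end{lem}

\begin{proof}
Only the junction has to be checked. Let $Q_L$ and $Q_B$ be the far ends of the two flat parts.

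Suppose that $\mu_L<\mu_B$. Since $f_{s_*}=u(0)$ on both axes, $s_*$ describes $u$ between $Q_L$ and $Q_B$. Assume that $s_L$ exists. If $Q_L=0$, then $0<\mu_L<\infty$ and $W(s_L,s_*)$ is the ray from $0$ with direction $\mu_L$. If $Q_L\ne0$, then $t_{s_L}(Q_L)>0=t_{s_*}(Q_L)$, and by Lemma~\ref{lem:wall} the wall starts at $Q_L$. The wall $W(s_*,s_B)$ is treated symmetrically. If both walls start at $0$, they are ordered as in (F4), because $\mu_L<\mu_B$.

Suppose that $\mu_L\ge\mu_B$. If $Q_L=Q_B=0$, then either $s_L=s_B$ or Lemma~\ref{lem:wall} applies at $0$. If $Q_L\ne0$, then $\mu_L=\mu_B=0$. Hence $Q_B=0$ and $X_{s_B}=0$. So $f_{s_B}=u(0)$ on the left side, and $s_B$ also describes the flat part of that side. If $s_L$ exists, Lemma~\ref{lem:wall} applies at $Q_L$, where $t_{s_L}>0=t_{s_B}$. The case $Q_B\ne0$ is symmetric.

In all cases consecutive walls either cross $\Gamma_0$ at different points or are different rays from $0$. So (F3) follows from Lemma~\ref{lem:event}.
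\end{proof}

\begin{lem}\label{lem:location}
For a front on $\Gamma_\xi$, each event satisfies either $E_k=P_{k-1}=P_k$, or $E_k\gg P_{k-1}$ and $E_k\gg P_k$. In particular $E_k\gg0$, and $Y(E_k)\le B$ implies $X(E_k)\ge\xi$.
\end{lem}

\begin{proof}
The event is comparable with both points, since walls are strictly increasing curves. If it is $\le$ one of them, it cannot be $\gg$ the other, so it is $\le$ both. The monotonicity of $t_{s_k}$ along the two walls then gives
\[
t_{s_k}(P_{k-1})\ge t_{s_k}(E_k)\ge t_{s_k}(P_k)\,.
\]
But $P_{k-1}$ lies weakly above and to the left of $P_k$, and both are $\gg S_k$. Hence $P_{k-1}=P_k$, and this point is $E_k$ by (F3). The last sentence follows from this and (F4).
\end{proof}

For a given front let $X^*$ be the smallest value of $X(E_k)$ among the events with $Y(E_k)\le B$, and $X^*=\infty$ if there is no such event. The next lemma says that the list needs no change until $X^*$ is reached.

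\begin{lem}\label{lem:advance}
A front on $\Gamma_\xi$ is also a front on $\Gamma_{\xi'}$, where $\xi'=\min\{X^*,A\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:location} we have $\xi'\ge\xi$, and we may assume that $\xi'>\xi$. For $\xi\le\eta\le\xi'$ the closure of $W_k$ meets $\Gamma_\eta$ in one point $P_k(\eta)$. This point depends continuously on $\eta$ and is not an end of $\Gamma_\eta$.

A coincidence $P_{k-1}(\eta)=P_k(\eta)$ at a point $\gg0$ is an event with $X\le\eta$ and $Y\le B$. It can therefore occur only for $\eta=\xi'$, and only on the line $X=\xi'$. A coincidence on an axis would already be present on $\Gamma_\xi$. By (F4) it concerns two rays from $0$, which separate at once and in the right order. So the points $P_k(\eta)$ stay in order, and (F4) holds on $\Gamma_{\xi'}$.

The walls thus cut $R'=[\xi,\xi']\times[0,B]$ into closed semialgebraic regions $\Omega_k$, where $\Omega_k$ lies below $W_{k-1}$ and above $W_k$. Setting $\tilde u=f_{s_k}$ on $\Omega_k$ defines a continuous function, which equals $u$ on $\partial^-R'$. It remains to prove that $\tilde u=u$ on $R'$.

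Let $Q\in\partial^-R'$ and $Q\le P\in R'$. The segment from $Q$ to $P$ splits into finitely many pieces, each contained in one region. Applying \eqref{eq:super} to each piece gives $\tilde u(P)\ge u(Q)+\tau(P-Q)$. By \eqref{eq:dp} we obtain $\tilde u\ge u$.

Conversely, let $P$ be interior to $\Omega_k$. Follow the ray of $s_k$ backwards from $P$ until it meets $\partial^-R'$, at a point $Q$. Such a point exists because $S_k\le0$. If the ray met $W_{k-1}$ on the way, then by \eqref{eq:wedge} the point $P$ would lie on or above $W_{k-1}$, which is false. In the same way it does not meet $W_k$. Hence $Q\in\Omega_k$, and
\[
\tilde u(P)=f_{s_k}(Q)+\tau(P-Q)=u(Q)+\tau(P-Q)\,.
\]
Interior points of the regions are dense in $R'$. By continuity every $P\in R'$ has some $Q\in\partial^-R'$ with $Q\le P$ and $\tilde u(P)=u(Q)+\tau(P-Q)$. So $\tilde u\le u$.
\end{proof}

\begin{lem}\label{lem:delete}
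If the event $E_k$ of a front on $\Gamma_\xi$ lies on $\Gamma_\xi$, then deleting $s_k$ leaves a front on $\Gamma_\xi$.
\end{lem}

\begin{proof}
At $E_k=P_{k-1}=P_k$ the functions $f_{s_{k-1}},f_{s_k},f_{s_{k+1}}$ agree, and $t_{s_{k-1}}\ge t_{s_k}\ge t_{s_{k+1}}$. By (F3) one of these inequalities is strict. So $s_{k-1}\ne s_{k+1}$, and $W(s_{k-1},s_{k+1})$ is a curved wall through $E_k$. Lemma~\ref{lem:event} gives (F3) for the new list, and the other conditions are inherited.
\end{proof}

It remains to find an event that realizes $X^*$. This is a minimization in one coordinate under a constraint on the other. We must not inspect events outside the cell one by one, since the same events could then be inspected again in many later cells. The order of the list reduces the problem to two searches in one coordinate each.

\begin{lem}\label{lem:select}
Let $k_0$ be the first index with $Y(E_{k_0})\le B$, and let $k$ minimize $X(E_k)$ among the events with $k\ge k_0$. If $X^*\le A$, then $X(E_k)=X^*$ and $Y(E_k)\le B$. If $X^*>A$, then $X(E_k)>A$.
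\end{lem}

\begin{proof}
Consider the front on $\Gamma_{\xi'}$, where $\xi'=\min\{X^*,A\}$. It suffices to show that no event $E_l$ with $l>k_0$ has both $X(E_l)\le\xi'$ and $Y(E_l)>B$. For such an event Lemma~\ref{lem:location} gives $P_l\ll E_l$. So $P_l$ lies on the top side, strictly to the left of $(\xi',B)$. By (F2) the same is true of $P_{k_0}$. As $Y(E_{k_0})\le B$, Lemma~\ref{lem:location} now forces $E_{k_0}=P_{k_0}$. Then $X(E_{k_0})<\xi'\le X^*$, contrary to the definition of $X^*$.
\end{proof}

\section{Exact computation of geodesics between open curves}\label{sec:open}

\subsection{Storing the lists}\label{sec:tree}

We keep each list in the leaves of a 2--3 tree. Such trees support insertion, deletion, splitting and concatenation in logarithmic time \cite{AHU}. A leaf holds a source and its event, if it has one. An inner node holds
\begin{itemize}
\item the first and the last source below it,
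\item the minimum of $X$ and the minimum of $Y$ over the events below it,
\item a motion that has still to be applied to its children.
\end{itemize}
Motions form a group and preserve the order of each coordinate. So the data of a node can be transformed by a motion, or recomputed from those of its children, with $O(1)$ operations. A pending motion is passed on to the children whenever a node is visited.

Applying a motion to a whole list therefore costs $O(1)$. An insertion, deletion, split or concatenation changes $O(1)$ events, which are recomputed by Lemma~\ref{lem:event}. The stored minima locate the indices $k_0$ and $k$ of Lemma~\ref{lem:select}. The interval containing a given point of an edge, or of $\Gamma_A$, is found by descending the tree and testing at each node the walls between its children. For a list of $N\geq2$ sources each of these tasks costs $O(\log N)$ operations.

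\subsection{The algorithm}

A cell is processed as follows.

\medskip
\begin{algorithmic}
\Function{Cell}{left record, bottom record, $w$}
\If{$w=0$}
\State \textbf{return} the records of Section~\ref{sec:zero}
\EndIf
\State move both lists to the coordinates of the cell
\State join them as in Lemma~\ref{lem:start}
\While{some event has $Y\le B$}
\State $k_0\gets$ first index with $Y(E_{k_0})\le B$
\State $k\gets$ index $\ge k_0$ that minimizes $X(E_k)$
\State \textbf{if} $X(E_k)>A$ \textbf{then} leave the loop
\State delete $s_k$ and recompute the events of its neighbours
\EndWhile
\State split the list at $(A,B)$, copying a source that has this point inside its interval
\State \textbf{return} both parts, moved to standard position
\EndFunction
\end{algorithmic}
\medskip

The constants of the new records are $u(0,B)$ and $u(A,0)$, which are read off from the old ones.

\begin{thm}\label{thm:open}
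For an $m\times n$ grid with arbitrary weights $w_{ij}\ge0$, the value $u(\ell_0,\ell_1)$ and a longest path can be computed exactly with $O(mn\log(m+n))$ operations. In particular, for all $a,b>0$ this bound holds for computing the distance $\dist([c_0],[c_1])$ and an optimal matching between open polygons in $\R^d$ with $m$ and $n$ edges.
\end{thm}

\begin{proof}
We call \textsc{Cell} for all cells, row by row.

\emph{Correctness.} Cells of weight zero were treated in Section~\ref{sec:zero}. In a cell of positive weight the list is initially a front by Lemma~\ref{lem:start}. By Lemmas~\ref{lem:advance} and~\ref{lem:select}, in each pass through the loop it is a front on $\Gamma_{X^*}$ and the selected event lies on $\Gamma_{X^*}$. By Lemma~\ref{lem:delete} it remains a front after the deletion.

When the loop ends we have $X^*>A$, so the list is a front on $\Gamma_A$. All its intervals have positive length, since by (F4) a coincidence would be an event in the cell. The two parts therefore satisfy (R2) and (R3), with flat parts reduced to points. They satisfy (R1) because all sources have $S\le0$ in the coordinates of the cell. The records of the last cell give $u(\ell_0,\ell_1)$.

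\emph{Cost.} Each list is used by only one cell. Each cell creates at most two new entries, namely $s_*$ and one copy. So at most $2mn$ entries are ever created, and there are at most $2mn$ deletions in total. Apart from deletions, a cell needs $O(1)$ of the tasks of Section~\ref{sec:tree}. Each task costs $O(\log(m+n))$ operations.

\emph{The path.} We keep all records by copying tree nodes instead of overwriting them, which changes the cost by a constant factor. Given a point $P$ on the top or right side of a cell $R$, we find a maximizer $Q$ in \eqref{eq:dp} as follows. If $P\in\partial^-R$, take $Q=P$. If $w=0$, then \eqref{eq:zero} provides a maximizer for which the segment $QP$ is horizontal or vertical.

If $w>0$, look up a source $s$ whose interval contains $P$. We claim that the point where the ray of $s$ through $P$ enters $R$ is a maximizer. By continuity we may assume that $P$ is interior to the interval, say on the right side. For any maximizer $Q$, the function $u(Q)+\tau(\,\cdot-Q)$ touches $f_s$ from below at $P$ along this side. The segment $QP$ is not horizontal, for then this function would have infinite slope at $P$. So the two slopes agree, that is, $t(P-Q)=t_s(P)$. This proves the claim.

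We start at $(\ell_0,\ell_1)$ and repeat this step in the cell behind the side that contains $Q$. If there is no cell behind that side, we follow the side to its initial vertex and continue in the other preceding cell. After $O(m+n)$ steps we reach $0$ and have found a longest path and its staircase. The statement about polygons follows from Lemma~\ref{lem:reduction}.
\end{proof}

The theorem also gives guaranteed approximations for smooth curves, whether or not an optimal diffeomorphism exists.

\begin{cor}
Let $c_0,c_1$ be $C^2$-immersions of $[0,2\pi]$. Then $\dist([c_0],[c_1])$ can be computed up to an error $\varepsilon$ with $O(\varepsilon^{-2}\log\varepsilon^{-1})$ operations. The implied constant depends on $a$, $b$ and on bounds for $|c_i'|$, $|c_i'|^{-1}$ and $|c_i''|$.
\end{cor}

\begin{proof}
Let $p_i$ be the polygon that interpolates $c_i$ at $n+1$ equally spaced parameters. Then $|p_i'-c_i'|=O(1/n)$ uniformly. Away from the apex the distance of the cone is locally Lipschitz in the velocity, so $\dist(c_i,p_i)=O(1/n)$. Now use the triangle inequality and Theorem~\ref{thm:open}, with $n$ of order $1/\varepsilon$.
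\end{proof}

\begin{remark}
The weights in Theorem~\ref{thm:open} are arbitrary, so variants of \eqref{eq:dist} are covered as well. For instance, the plane immersions of \cite{BBMM} avoid the apex of the cone. Their angles are measured between continuous lifts of the turning angles, up to one global multiple of $2\pi$. For each choice of this multiple only the weights \eqref{eq:weights} change.
\end{remark}

\section{Closed curves}\label{sec:closed}

For closed polygons we again use \eqref{eq:dist}, and take the infimum in \eqref{eq:quotient} over the orientation preserving diffeomorphisms of $S^1$. This is the distance between the orbits of the two transforms. It does not require the intermediate curves of a deformation to be closed, so it is a lower bound for the intrinsic distance on closed curves considered in \cite{BBMM}.

Extend the grid periodically. A \emph{loop} is a path from a point $P$ to $P+(\ell_0,\ell_1)$. Lemma~\ref{lem:reduction} and its proof remain valid, with $u(\ell_0,\ell_1)$ replaced by the maximal length of a loop. The new difficulty is that $P$ ranges over a continuum.

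\begin{lem}\label{lem:vertex}
Some longest loop passes through a vertex of the grid.
\end{lem}

\begin{proof}
After straightening, a loop is described by a cyclic staircase of $m+n$ cells $e$ and by its increments $(\xi_e,\eta_e)\ge0$ in these cells. The only constraints are that the $\xi_e$ in each column add up to its width and the $\eta_e$ in each row to its height. The length is $\sum_ew_e\sqrt{\xi_e\eta_e}$, so a longest loop exists. We may assume that its length is positive.

If $(\xi_e,\eta_e)=0$ for some $e$, then $e$ shares both its column and its row with neighbours in the staircase. The loop passes between a vertical and a horizontal side of $e$ without moving, so it contains a vertex. Assume therefore that all increments are nonzero.

If $w_e>0$, then $\xi_e\eta_e>0$. Indeed, if for example $\xi_e>0=\eta_e$, then moving a height $\varepsilon$ to $e$ from another cell of its row would gain an amount of order $\sqrt\varepsilon$ and lose only $O(\varepsilon)$. So the length is differentiable at our maximizer. Lagrange multipliers $\alpha_i,\beta_j$ for the columns and rows then satisfy
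\[
\alpha_i\xi_e=\tfrac12w_e\sqrt{\xi_e\eta_e}=\beta_j\eta_e
\]
for each cell $e$ of the staircase, where $i$ is its column and $j$ its row. They do not all vanish. Hence the $m+n$ linear equations
\[
\sum_{e\text{ in column }i}\kappa_e\xi_e=0\,,\qquad\sum_{e\text{ in row }j}\kappa_e\eta_e=0
\]
in the $m+n$ unknowns $\kappa_e$ are dependent and have a solution $\kappa\ne0$. The increments $(1+\varepsilon\kappa_e)(\xi_e,\eta_e)$ describe loops for all $\varepsilon$ in an interval around $0$. Their length is affine in $\varepsilon$ and maximal at $0$, hence constant. At an end of the interval one of the increments vanishes.
\end{proof}

\begin{thm}\label{thm:closed}
For closed polygons with $m$ and $n$ edges, the infimum of \eqref{eq:dist} over $\Diff(S^1)$ and an optimal matching can be computed exactly with $O(mn(m+n)\log^2(m+n))$ operations.
\end{thm}

\begin{proof}
We first note that the algorithm of Theorem~\ref{thm:open} can be confined to the set $\Sigma$ of cells that lie on or between two ordered staircases with the same first and last cell. Let $u$ refer to paths that stay in $\Sigma$. Then \eqref{eq:dp} holds in each cell of $\Sigma$. On a left or bottom side with no cell of $\Sigma$ behind it, $u$ is constant and the list is empty. The cost is $O(|\Sigma|\log(m+n))$.

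Fix a vertical grid line and number the columns so that it is $x=0$. For $0\le l\le n$ we seek a longest path $\gamma_l$ from $(0,y_l)$ to $(\ell_0,y_l+\ell_1)$, together with its staircase $T_l$. We proceed by bisection as in \cite{Maes}. Compute $T_0$, and let $T_n$ be its translate by one period.

Suppose that $T_j$ and $T_k$ are known, with $k\geq j+2$ and $T_j$ weakly below $T_k$. Put $l=\lfloor(j+k)/2\rfloor$. Let $\Sigma$ consist of the cells in the rows $l+1,\dots,l+n$ that lie on or between $T_j$ and $T_k$. Some longest path for $l$ stays in $\Sigma$. Indeed, an excursion below $\gamma_j$ begins and ends on $\gamma_j$, and can be replaced without loss by the corresponding arc of $\gamma_j$, which is itself a longest path. Excursions above $\gamma_k$ are then removed in the same way. So the confined algorithm finds $\gamma_l$ and a staircase $T_l$ between $T_j$ and $T_k$.

The recursion has $O(\log n)$ levels and $O(n)$ subproblems. Within one level, the cells strictly between the bounding staircases are different for different subproblems, so there are $O(mn)$ of them. The bounding staircases add $O(m+n)$ cells to each subproblem. Thus $O(mn\log n+n(m+n))$ cells are processed for one vertical line. Repeating this for all $m$ lines gives a longest loop through each vertex within the stated bound. By Lemma~\ref{lem:vertex} the best of these is a longest loop.
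\end{proof}

\section{A quadratic lower bound}\label{sec:lower}

Two polygons with $n$ edges are given by $O(n)$ numbers, so it is not obvious that their grid has to be traversed. We give evidence that quadratic time is needed.

In the \emph{orthogonal vectors problem} one is given $p_1,\dots,p_N,q_1,\dots,q_N\in\{0,1\}^D$ and has to decide whether $\langle p_l,q_k\rangle=0$ for some $l,k$. By a theorem of Williams \cite{Wil}, an algorithm for it with running time $O(N^{2-\delta}D^{O(1)})$, for some $\delta>0$, would refute the strong exponential time hypothesis.

Throughout this section $a\ge2b$, which includes the SRV metric, and all polygons are plane and axis-parallel. Such a polygon is a word in the letters $\rightarrow,\uparrow,\leftarrow,\downarrow$ in which each edge has a length. By \eqref{eq:weights}, $w_{ij}=1$ if the two edges carry the same letter, and $w_{ij}=0$ otherwise. We write $\Lambda(c_0,c_1)$ for $u(\ell_0,\ell_1)$.

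A \emph{block} is a triple $(I,J,\sigma)$. Here $\sigma$ is a letter, and $I,J$ are intervals of edges of $c_0,c_1$ that begin and end with $\sigma$. Its value is $\sqrt{|I|_\sigma|J|_\sigma}$, where $|\cdot|_\sigma$ is the total length of the edges with letter $\sigma$. An \emph{alignment} is a sequence of blocks whose intervals are disjoint and increasing in both words. Its value is the sum of the values of its blocks. For two letters the next lemma is close to the description of optimal matchings in \cite{Rob}.

\begin{lem}\label{lem:blocks}
$\Lambda(c_0,c_1)$ is the largest value of an alignment.
\end{lem}

\begin{proof}
The value of a block is attained by a path that has slope $|J|_\sigma/|I|_\sigma$ in the cells where both letters are $\sigma$, and that crosses the other columns horizontally and the other rows vertically.

Conversely, take a longest path with one segment per cell. Each segment of positive length has a letter, and we group these segments into maximal runs with the same letter. If two of them lie in the same column, so do all segments between them, and then they belong to the same run. The same holds for rows. So the runs span the blocks of an alignment. By the Cauchy--Schwarz inequality the length of each run is at most the value of its block.
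\end{proof}

\subsection{Words for vectors}

Put $M=2D$. For $p,q\in\{0,1\}^D$ we define words $g(p)$ and $g'(q)$. Each consists of $D$ groups of six edges, with the letters $\leftarrow\downarrow\leftarrow\downarrow\leftarrow\downarrow$. In each group two edges have length $(M+1)^2$ and four have length $M^2$. The positions of the two longer edges depend on the corresponding coordinate of the vector:
\[
\begin{array}{c|cc}
\text{coordinate}&0&1\\\hline
g&\{1,3\}&\{2,5\}\\
g'&\{1,2\}&\{3,4\}
\end{array}
\]
All these words have the same length $K=D(4M^2+2(M+1)^2)$. In $g'(q)$ the edges with letter $\leftarrow$ have total length $K/2$. Put $\zeta=K-D-1$, and let $g_*$ be a single edge $\leftarrow$ of length $2\zeta^2/K$.

\begin{lem}\label{lem:gadget}
$\Lambda(g(p),g'(q))=\zeta+1-\langle p,q\rangle$ and $\Lambda(g_*,g'(q))=\zeta$.
\end{lem}

\begin{proof}
The second formula follows at once from Lemma~\ref{lem:blocks}. For the first, consider the alignment that matches the edges one by one. If $\xi,\eta$ run through the pairs of matched lengths, its value is $K-\frac12\sum(\sqrt\xi-\sqrt\eta)^2$. Two corresponding groups differ in four positions if both coordinates are $1$, and in two positions otherwise. So the value is $K-D-\langle p,q\rangle$.

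Since the letters alternate, in every other alignment some edge does not contribute. By the inequality of arithmetic and geometric means, its value is at most $K-M^2/2\le K-2D$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $a\ge2b$ and $\delta>0$. Suppose that an algorithm computes $\dist([c_0],[c_1])^2/4b^2$ up to an error less than $1$ in time $O(n^{2-\delta})$, for all open axis-parallel plane polygons with at most $n$ edges and with integer vertices of size $O(n^6)$. Then the orthogonal vectors problem can be solved in time $O((ND)^{2-\delta}+ND)$, and the strong exponential time hypothesis is false.
\end{thm}

\begin{proof}
Put $H=20NK$. A \emph{period} is the word $\rightarrow\uparrow$ with both edges of length $H$. We call the letters $\rightarrow,\uparrow$ heavy and the other two light.

The polygon $c_0$ consists of $10N$ periods. After the $i$-th period we insert $g_*$ if $i$ is odd, and $g(p_l)$ if $i=4N+2l$ with $1\le l\le N$. The polygon $c_1$ consists of $5N$ periods, and after period $2N+k$ we insert $g'(q_k)$ for $1\le k\le N$. With $\Lambda_0=5NH(1+\sqrt2)$ we claim that
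\begin{equation}\label{eq:gap}
\begin{aligned}
\Lambda(c_0,c_1)&\ge\Lambda_0+N\zeta+1&&\text{if there is an orthogonal pair,}\\
\Lambda(c_0,c_1)&\le\Lambda_0+N\zeta&&\text{otherwise.}
\end{aligned}
\end{equation}

\emph{Suppose that $\langle p_l,q_k\rangle=0$.} One period of $c_1$ can be aligned with $r\in\{1,2,3\}$ consecutive periods of $c_0$ with value $H(2+(\sqrt2-1)(r-1))$. For this we match $r-1$ of its two edges with two edges of $c_0$ each.

Choose integers $0=i_0<\dots<i_{5N}=10N$ with increments in $\{1,2,3\}$ such that
\[
i_{2N+k}=4N+2l\,,\qquad i_j=2j+2(l-k)+1\quad\text{for }2N<j\le3N,\ j\ne2N+k\,.
\]
This is possible because the prescribed values have admissible increments and satisfy $|i_j-2j|<2N$. Align the $j$-th period of $c_1$ with the periods $i_{j-1}+1,\dots,i_j$ of $c_0$. These blocks have total value $\Lambda_0$. Between them we can align $g'(q_k)$ with $g(p_l)$, and every other inserted word of $c_1$ with a copy of $g_*$. By Lemma~\ref{lem:gadget} this adds $N\zeta+1$.

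\emph{Suppose that there is no orthogonal pair.} Put $\alpha=(\sqrt2-1)/2>1/5$. For integers $r,r'\ge1$,
\begin{equation}\label{eq:calib}
\sqrt{rr'}\le\alpha(2r-1)+(1-\alpha)(2r'-1)\,.
\end{equation}
For $r'=1$ the right side is the affine function that agrees with $\sqrt r$ at $r=1$ and $r=2$, so \eqref{eq:calib} follows from concavity. For $r'\ge2$ it follows from $\sqrt{rr'}\le2\alpha r+r'/(8\alpha)$ and $2(1-\alpha)-1/(8\alpha)>\frac12$.

Consider any alignment. If the letter of a heavy block occurs $r$ and $r'$ times in its two intervals, then these contain $2r-1$ and $2r'-1$ heavy edges. By \eqref{eq:calib} the heavy blocks contribute at most
\[
H\big(20N\alpha+10N(1-\alpha)\big)=\Lambda_0\,.
\]
If some heavy edge lies in no heavy block, they contribute at most $\Lambda_0-\alpha H$. The light edges of $c_0$ and $c_1$ have total lengths at most $11NK$ and $NK$. So the light blocks contribute at most $\sqrt{11}\,NK<\alpha H$.

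We may therefore assume that every heavy edge lies in a heavy block. Then each interval of a light block lies in a single inserted word. Moreover, all light blocks that meet $g'(q_k)$ meet the same inserted word of $c_0$. Otherwise a heavy block would lie between two of them, and $g'(q_k)$ would contain a heavy edge. By Lemma~\ref{lem:gadget} these blocks contribute at most $\zeta$ for each $k$. This proves \eqref{eq:gap}.

Finally, multiply all lengths by $K$. The polygons now have integer vertices of size $O(N^2D^6)$, they have $n=\Theta(ND)$ edges, and they can be written down in time $O(n)$. By Lemma~\ref{lem:reduction} the two cases of \eqref{eq:gap} lead to values of $\dist^2/4b^2$ that are separated by a known gap of width $2K>4$. The assumed algorithm distinguishes them.
\end{proof}

The reduction uses only integers with $O(\log n)$ bits. It therefore also applies to the model of Section~\ref{sec:background}, if the orthogonal vectors problem is assumed to be hard in that model.

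\section{Conclusions}

For open polygons the minimization over reparameterizations can be carried out globally and exactly, for every elastic metric, at nearly the cost of one pass through the grid. The result is symmetric in the two curves. Arcs that grow from points need no refinement of the discretization, since they are just the horizontal and vertical pieces of a longest path. For the SRV metric, Theorem~\ref{thm:lower} shows that a substantially faster exact method would also be a breakthrough for the satisfiability problem.

Several questions remain. Our upper bounds count operations on real numbers. We have not analysed the bit complexity or the behaviour in floating point arithmetic, and we report no implementation. The lower bound concerns high accuracy and does not exclude faster coarse approximations. For closed curves there is a gap of a factor of about $n$ between Theorems~\ref{thm:open} and~\ref{thm:closed}, and we do not know whether it can be removed. The intrinsic distance, for which all intermediate curves have to be closed, is not a longest path problem of the type solved here, and its complexity is open.

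\end{document}
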